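\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bbS{\mathbb{S}}

\begin{document}

\title[Nonradial singular solutions]{A short construction of nonradial singular solutions of $\Delta u+e^u=0$ in $\R^N\backslash\{0\}$, $4\le N\le 10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyamoto proved that for $4\le N\le 10$ the equation
\[
\Delta_{\bbS^{N-1}}v+2(N-2)(e^v-1)=0
\]
has infinitely many axially symmetric solutions, and hence that $\Delta u+e^u=0$ has infinitely many nonradial singular solutions in $\R^N\backslash\{0\}$.
We give a short self-contained proof.
It consists of one identity for a polar angle and two energy estimates, and it uses no limit equation.
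\end{abstract}
\maketitle

\section{Introduction and Main results}
The subject of this paper is the equation
\begin{equation}\label{E}
\Delta U+e^U=0\ \ \textrm{in}\ \ \R^N\backslash\{0\}.
\end{equation}
Write a point as $R\sigma$ with $R>0$ and $\sigma\in\bbS^{N-1}$.
For $N\ge 3$ the function $-2\log R+\log 2(N-2)$ is a radial singular solution of (\ref{E}).
We look for solutions with the same homogeneity, namely
\begin{equation}\label{SS}
U(R,\sigma)=-2\log R+\log 2(N-2)+V(\sigma).
\end{equation}
Our purpose is to give a short proof of the following theorem of Miyamoto~\cite{M18}.

\begin{maintheorem}\label{A}
Let $4\le N\le 10$.
Then (\ref{E}) admits an infinite sequence of nonradial classical solutions (\ref{SS}) with $V$ smooth and nonconstant.
Each of them tends to $+\infty$ at the origin, and no two of them differ by a rotation.
\end{maintheorem}

For the function (\ref{SS}) we have $\Delta U=R^{-2}(\Delta_{\bbS^{N-1}}V-2(N-2))$ and $e^U=2(N-2)R^{-2}e^V$.
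Thus (\ref{E}) is equivalent to
\begin{equation}\label{V}
\Delta_{\bbS^{N-1}}V+2(N-2)(e^V-1)=0\ \ \textrm{on}\ \ \bbS^{N-1}.
\end{equation}
Let $\theta\in[0,\pi]$ be the distance from the north pole.
If $N\ge 4$, then
\[
v^*(\theta):=-2\log\sin\theta+\log\frac{N-3}{N-2}
\]
solves (\ref{V}) away from the poles.
Since a rotation does not change $\max V$, Theorem~\ref{A} is a consequence of the next theorem.

\begin{maintheorem}\label{B}
Let $4\le N\le 10$.
For every integer $j\ge 1$, (\ref{V}) has a smooth, nonconstant, axially symmetric solution $V_j=v_j(\theta)$ such that $v_j-v^*$ has exactly $2j+2$ zeros in $(0,\pi)$.
Moreover, $\max V_j$ increases strictly to $\infty$ as $j\to\infty$.
\end{maintheorem}

This is \cite[Theorem~B]{M18}, together with an exact count of zeros which comes out of our proof.

When $N=3$, (\ref{V}) is the equation of constant Gaussian curvature on $\bbS^2$, and its solutions are explicit; see Bidaut-V\'eron and V\'eron~\cite{BV91}.
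Nonradial solutions with one singular point in bounded domains were obtained by R\'eba\"{\i}~\cite{R99} for $N=3$ and by D\'avila and Dupaigne~\cite{DD07} for $N\ge 4$.
The counterpart of Theorem~\ref{A} for $\Delta U+U^p=0$ is due to Dancer, Guo and Wei~\cite{DGW12}, who used matched asymptotic expansions.

The simplest proof of Theorem~\ref{B} known to us is the original one in \cite{M18}, which was inspired by Merle and Peletier~\cite{MP91}.
There the solution with a large value at the pole is rescaled, and the implicit function theorem and the Fredholm alternative show that it is close to a solution of an autonomous limit equation.
The Poincar\'e--Bendixson theorem and a linearization show that the limit orbit is a spiral, and a count of zeros transfers this information to the original problem.
Recently Li, Niu and Zhou~\cite{LNZ26} found a nonconstant solution of (\ref{V}) with $2(N-2)$ replaced by any larger constant other than $2N$.
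For constants below $2N$ they also pass through the limit equation.

We now describe our method.
As in \cite{DGW12,M18}, we shoot from the north pole.
That is, we solve
\begin{equation}\label{IVP}
\begin{cases}
v''+(N-2)\cot\theta\,v'+2(N-2)(e^v-1)=0, & 0<\theta\le\frac{\pi}{2},\\
v(0)=\alpha,\quad v'(0)=0,
\end{cases}
\end{equation}
and look for $\alpha>0$ such that $v'(\frac{\pi}{2})=0$, so that $v$ can be reflected across the equator.
Let $x:=v-v^*$ and $y:=\sin\theta\,x'$.
We follow the polar angle of the point
\[
\bigl(y,\ \sqrt{2(N-3)}\,(e^x-1)\bigr).
\]
With $e^x-1$ in place of $x$, this angle obeys the equation for the angle of a damped \emph{linear} oscillator, except that $y$ is added to the friction coefficient.
This holds everywhere, not only near the equilibrium.
The square of the extra term $y$ is what the energy dissipates, so it has a bounded integral.
One integration then shows that the angle at the equator grows at least linearly in $\alpha$, and the intermediate value theorem finishes the proof.
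None of the steps of \cite{M18} listed in the previous paragraph is needed.

The function $x$, the system (\ref{XY}) and its energy $E$ below are taken from \cite{M18}.
The energy in Section~2 is standard, and it is also used in \cite{LNZ26}.
Polar angles in oscillation theory go back to Pr\"ufer~\cite{P26}.
Bizo\'n and Chmaj~\cite{BC97} combined such an angle with a monotone energy to construct harmonic maps between spheres.
Our coordinates are spherical versions of the variables $RU'$ and $R^2e^U$, which are classical in the radial theory of (\ref{E}); see \cite{BE89,JL73}.
Our contribution is the direct estimate of the angle by the dissipation in Lemma~\ref{L2}.

The paper has three sections.
Section~2 contains the standard facts about (\ref{IVP}), and Section~3 contains the proof of Theorem~\ref{B}.

\section{Preliminaries}
Throughout the paper a prime denotes the derivative in $\theta$, and $C$ denotes positive constants that depend only on $N$.

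\begin{proposition}\label{P}
Let $N\ge 4$.
For each $\alpha\ge 0$, (\ref{IVP}) has a unique solution $v(\,\cdot\,,\alpha)\in C^2[0,\frac{\pi}{2}]$.
The functions $v$ and $v'$ are continuous in $(\theta,\alpha)$, and
\begin{equation}\label{grad}
v\le\alpha\quad\textrm{and}\quad |v'|\le Ce^{\alpha/2}\quad\textrm{on}\ \ [0,\tfrac{\pi}{2}].
\end{equation}
\end{proposition}

\begin{proof}
Fix $A>0$, let $0\le\alpha\le A$, and replace the nonlinear term by the Lipschitz function $f(v):=2(N-2)(e^{\min\{v,A\}}-1)$.
The problem becomes
\[
v(\theta)=\alpha+\int_0^\theta v'(s)\,ds,\qquad
v'(\theta)=-\int_0^\theta\Bigl(\frac{\sin s}{\sin\theta}\Bigr)^{N-2}f(v(s))\,ds.
\]
The kernel lies in $[0,1]$.
Hence Picard iteration gives a unique solution on all of $[0,\frac{\pi}{2}]$, and by Gronwall's inequality $v$ and $v'$ depend continuously on $\alpha$, uniformly in $\theta$.
As $\theta\downarrow 0$ we have $v'/\theta\to-f(\alpha)/(N-1)$, so the differential equation shows that $v\in C^2[0,\frac{\pi}{2}]$.

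The function $F(v):=\int_0^vf$ is nonnegative on $\R$ and strictly increasing on $[0,\infty)$.
Since $\bigl(\frac12v'^2+F(v)\bigr)'=-(N-2)\cot\theta\,v'^2\le 0$, we have
\[
\tfrac12v'^2+F(v)\le F(\alpha)\le 2(N-2)e^{\alpha}.
\]
This gives (\ref{grad}), and in particular the truncation is never active.
The same computation without truncation shows that every solution of (\ref{IVP}) satisfies $v\le\alpha$, so uniqueness also holds for (\ref{IVP}).
\end{proof}

\section{Proof of Theorem~\ref{B}}
Let $m:=N-3$ and $\omega:=\sqrt{2m}$.
The assumption $4\le N\le 10$ means $1\le m\le 7$, and therefore
\begin{equation}\label{gamma}
\gamma:=\omega-\frac m2>0.
\end{equation}
For the solution $v$ of (\ref{IVP}) we put $x:=v-v^*$ and
\begin{equation}\label{def}
\begin{aligned}
y&:=\sin\theta\,x'=\sin\theta\,v'+2\cos\theta,\\
z&:=\omega(e^x-1)=\omega\Bigl(\frac{N-2}{N-3}\,e^v\sin^2\theta-1\Bigr).
\end{aligned}
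\end{equation}
By (\ref{IVP}) we have $\sin\theta\,y'=-m\cos\theta\sin\theta\,v'-2me^x+2m\sin^2\theta$.
Substituting $\sin\theta\,v'=y-2\cos\theta$, we obtain
\begin{equation}\label{XY}
\sin\theta\,x'=y,\qquad \sin\theta\,y'=-m\cos\theta\,y-2m(e^x-1).
\end{equation}

The right-hand sides of (\ref{def}) show that $(y,z)$ is continuous on the strip $[0,\frac{\pi}{2}]\times[0,\infty)$ of the $(\theta,\alpha)$-plane and equals $(2,-\omega)$ at $\theta=0$.
It never vanishes.
Indeed, if $x=y=0$ at some $\theta>0$, then uniqueness for (\ref{XY}) gives $v\equiv v^*$, which is impossible because $v$ is bounded.
Since the strip is simply connected, there is a continuous function $\psi(\theta,\alpha)$ such that
\[
(y,z)=\sqrt{y^2+z^2}\,(\cos\psi,\sin\psi),\qquad
\psi(0,\alpha)=-\arctan\frac{\omega}{2}\in\Bigl(-\frac{\pi}{2},0\Bigr).
\]

\begin{lemma}\label{L1}
For $0<\theta\le\frac{\pi}{2}$,
\begin{equation}\label{angle}
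\sin\theta\,\psi'=\omega+\frac12\,(m\cos\theta+y)\sin 2\psi.
\end{equation}
Consequently, once $\psi(\,\cdot\,,\alpha)$ has reached a level in $\frac{\pi}{2}\Z$, it stays strictly above that level.
In particular, it decreases by at most $\frac{\pi}{2}$ over any interval.
\end{lemma}

\begin{proof}
By (\ref{XY}) we have $\sin\theta\,z'=(\omega+z)y$ and $\sin\theta\,y'=-m\cos\theta\,y-\omega z$.
Hence
\[
\sin\theta\,\psi'=\sin\theta\,\frac{yz'-zy'}{y^2+z^2}=\omega+(m\cos\theta+y)\frac{yz}{y^2+z^2},
\]
which is (\ref{angle}).
If $\psi\in\frac{\pi}{2}\Z$, then $\theta>0$ and $\psi'=\omega/\sin\theta>0$.
The remaining assertions follow.
\end{proof}

\begin{lemma}\label{L2}
For every $\alpha\ge 0$ we have $\psi(\frac{\pi}{2},\alpha)\ge\frac{\gamma}{4}\alpha-C$.
\end{lemma}

\begin{proof}
Let $\theta_0:=e^{-\alpha/2}\in(0,1]$.
By (\ref{grad}), $|v(\theta_0)-\alpha|\le C$ and $\theta_0|v'(\theta_0)|\le C$.
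Therefore $|y(\theta_0)|\le C$ and
\[
|x(\theta_0)|=\Bigl|v(\theta_0)-\alpha+2\log\frac{\sin\theta_0}{\theta_0}-\log\frac{N-3}{N-2}\Bigr|\le C.
\]
By (\ref{XY}), the energy $E:=\frac12y^2+2m(e^x-1-x)\ge 0$ satisfies
\[
\sin\theta\,E'=-m\cos\theta\,y^2.
\]
Since $m\cos\theta\ge\frac12$ on $[0,1]$, we obtain
\begin{equation}\label{diss}
\int_{\theta_0}^1\frac{y^2}{\sin\theta}\,d\theta\le 2E(\theta_0)\le C.
\end{equation}
On the other hand, (\ref{angle}) and (\ref{gamma}) give
\[
\sin\theta\,\psi'\ge\gamma-\frac{|y|}{2}\ge\frac{\gamma}{2}-\frac{y^2}{8\gamma}.
\]
We divide by $\sin\theta$ and integrate over $[\theta_0,1]$.
Using $\sin\theta\le\theta$ and (\ref{diss}), we find
\[
\psi(1,\alpha)-\psi(\theta_0,\alpha)\ge\frac{\gamma}{2}\log\frac{1}{\theta_0}-C=\frac{\gamma}{4}\alpha-C.
\]
By Lemma~\ref{L1}, $\psi$ loses at most $\frac{\pi}{2}$ on each of the intervals $[0,\theta_0]$ and $[1,\frac{\pi}{2}]$.
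Since $\psi(0,\alpha)>-\frac{\pi}{2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $\alpha=0$, then $v\equiv 0$ and $y=2\cos\theta>0$ on $[0,\frac{\pi}{2})$, so $\psi(\frac{\pi}{2},0)\le\frac{\pi}{2}$.
By Lemma~\ref{L2} and the intermediate value theorem, for each $j\ge 1$ there is a smallest $\alpha_j>0$ such that
\[
\psi\Bigl(\frac{\pi}{2},\alpha_j\Bigr)=\frac{\pi}{2}+j\pi.
\]
The continuity of $\psi(\frac{\pi}{2},\,\cdot\,)$ gives $\alpha_1<\alpha_2<\cdots\to\infty$.

Let $v_j:=v(\,\cdot\,,\alpha_j)$.
By (\ref{def}), $v_j'(\frac{\pi}{2})=y(\frac{\pi}{2},\alpha_j)=0$.
The equation in (\ref{IVP}) is invariant under $\theta\mapsto\pi-\theta$.
Hence $v_j(\pi-\theta):=v_j(\theta)$ extends $v_j$ to a solution in $C^2[0,\pi]$ with $v_j'(0)=v_j'(\pi)=0$.
Then $V_j:=v_j(\theta)$ is a $C^2$ solution of (\ref{V}) on the whole sphere, and it is smooth by elliptic regularity.
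By (\ref{grad}), $\max V_j=\alpha_j>0$.
The only constant solution of (\ref{V}) is $0$, so $V_j$ is nonconstant.

Finally, $v_j=v^*$ exactly where $\psi\in\pi\Z$.
As $\theta$ runs over $[0,\frac{\pi}{2}]$, $\psi$ goes from a value in $(-\frac{\pi}{2},0)$ to $\frac{\pi}{2}+j\pi$.
By Lemma~\ref{L1} it meets each of $0,\pi,\ldots,j\pi$ exactly once, and it meets no other multiple of $\pi$.
Thus $v_j-v^*$ has $j+1$ zeros in $(0,\frac{\pi}{2})$ and none at $\frac{\pi}{2}$.
By symmetry it has $2j+2$ zeros in $(0,\pi)$.
\end{proof}

\end{document}
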